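\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Integral points on curves with prescribed torsion]{Almost all elliptic curves with torsion $C_3$ or $C_2\times C_2$ have no integral point of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the elliptic curves over $\Q$ with a rational point of order $3$ and naive height at most $H$ carry, in total, $(c+o(1))H^{1/4}(\log H)^2$ integral points of infinite order, for an explicit $c>0$. There are $\asymp H^{1/3}$ such curves, so almost all of them have no such point. We also show that almost all curves with full rational $2$-torsion have no such point. The results are unconditional and place no restriction on the size of the points. The proofs compare integral points on different curves that give rise to the same number field under descent.
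\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, given by its minimal short Weierstrass equation $y^2=x^3+Ax+B$. Its naive height is
\[H(E)\coloneqq\max\{4|A|^3,27B^2\}.\]
We write $E(\Z)$ for the set of integer solutions of this equation, and $E^*(\Z)$ for the subset of points of infinite order. The cyclic group of order $n$ is denoted by $C_n$.

Chan~\cite{ChanSzpiro} determined the typical Szpiro ratio of the curves with a given torsion subgroup. Using work of Hindry and Silverman~\cite{HS}, she deduced that almost all of these curves satisfy $\#E(\Z)\leq c^{1+\rank E(\Q)}$ for an absolute constant $c$, and she suggested that stronger statements should be within reach. One expects the torsion points to be the only integral points on a typical curve. This is the following form of a folklore conjecture.

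\begin{conjecture}\label{conj}
Let $G$ be a group that occurs as the torsion subgroup of an elliptic curve over $\Q$. When ordered by naive height, almost all $E/\Q$ with $E(\Q)_{\mathrm{tors}}\cong G$ satisfy $E^*(\Z)=\varnothing$.
\end{conjecture}

A bound in terms of the rank alone is not enough here, since half of the curves are expected to have rank $1$. The main difficulty is to exclude a single very large integral point on each curve. We prove Conjecture~\ref{conj} for two groups.

\begin{theorem}\label{theorem:main}
For all sufficiently large $H$ we have
\begin{multline*}
\frac{\#\{E/\Q:E(\Q)_{\mathrm{tors}}\cong G,\ H(E)\leq H,\ E^*(\Z)\neq\varnothing\}}{\#\{E/\Q:E(\Q)_{\mathrm{tors}}\cong G,\ H(E)\leq H\}}\\
\ll\begin{cases}
H^{-1/12}(\log H)^2&\text{if }G=C_3,\\
(\log\log H)^{3/2}(\log H)^{-1/4}&\text{if }G=C_2\times C_2,
\end{cases}
\end{multline*}
where the implied constant is absolute.
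\end{theorem}

For curves with a point of order $3$ we can count the integral points asymptotically.

\begin{theorem}\label{theorem:three}
As $H\to\infty$ we have
\[\sum_{\substack{E/\Q,\ H(E)\leq H\\ C_3\subseteq E(\Q)}}\#E^*(\Z)\sim\frac{\vol(\mathcal R)}{192}\Big(\prod_p\sigma_p\Big)H^{1/4}(\log H)^2,\]
where the region $\mathcal R\subset\R^3$ and the local densities $\sigma_p$ are defined in~\eqref{eq:region} and~\eqref{eq:sigma}. The leading constant is finite and positive.
\end{theorem}

Thus the average of $\#E^*(\Z)$ over this family has exact order $H^{-1/12}(\log H)^2$. The second case of Theorem~\ref{theorem:main} comes from the next result, in which the equations need not be minimal.

\begin{theorem}\label{theorem:two}
Let $T\geq3$. Consider the triples of distinct integers $(e_1,e_2,e_3)$ with $e_1+e_2+e_3=0$ and $|e_i|\leq T$. The number of them for which
\[y^2=(x-e_1)(x-e_2)(x-e_3)\]
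has an integer solution with $y\neq0$ is
\[\ll T^2\,\frac{(\log\log T)^{3/2}}{(\log T)^{1/4}},\]
where the implied constant is absolute.
\end{theorem}

For the family of all elliptic curves, Alp\"oge~\cite{Alpoge} showed that the average of $\#E(\Z)$ is bounded, and Alp\"oge and Ho~\cite{AH} bounded the second moment. Density zero statements have been proved in families of twists, by Chan for the congruent number curves~\cite{ChanCong} and for cubic twists of Mordell curves~\cite{ChanCubic}, and by Browning and Chan~\cite{BC} for quadratic twists. The last of these assumes a weak form of the Hall--Lang conjecture in the case of partial $2$-torsion. See also Choi~\cite{Choi} for moments in quadratic twist families. We are not aware of a published proof of Conjecture~\ref{conj} for any $G$.

A proof of Vojta's conjecture, and hence of Szpiro's conjecture, has recently been announced~\cite{OpenAI}; see~\cite{JOP} for an application to counting elliptic curves. It would bound integral points polynomially in $H(E)$, and so shorten our treatment of the largest points. Nothing in this paper depends on it.

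Both proofs begin with a classical descent, which attaches number fields to an integral point. We then group the points by field rather than by curve. For $G=C_3$ the field is a pure cubic field, and only $O(H^{1/4}\log H)$ fields occur for the $\asymp H^{1/3}$ curves. Once the field is fixed, we treat a coefficient of the curve as one more unknown. The large points on all the curves then satisfy a single inequality in three linear forms. As in Schmidt's work on norm form equations~\cite{SchmidtNorm}, we handle it with the geometry of numbers and the quantitative subspace theorem.

For $G=C_2\times C_2$ the fields are biquadratic, and there are more of them than there are curves. However, their quadratic subfields are shared by many curves. A large integral point forces elements of two of these subfields to be extremely close, as in the work of Baker and Davenport~\cite{BD} on simultaneous Pell equations. We view the quadratic fields as the vertices of a graph and the points as its edges. Liouville's inequality shows that points of similar size form no short cycle, so the graph is sparse.

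We do not prove Conjecture~\ref{conj} for the other thirteen groups. For those groups we are unable to rule out the descent classes whose fields are not shared by enough curves.

\section{Preliminaries}

Implied constants are absolute unless a subscript indicates otherwise. We begin with the results that we quote. The first is the case $n=3$, $\delta=\frac12$ of the main theorem of~\cite{Schmidt}.

\begin{lemma}[Quantitative subspace theorem~\cite{Schmidt}]\label{lemma:subspace}
There is an absolute constant $C$ with the following property. Let $L_1,L_2,L_3$ be linearly independent linear forms in three variables, of height at most $\mathcal H$, with coefficients in a number field of degree at most $3$. Then the $\mathbf w\in\Z^3$ with $|\mathbf w|>\max\{C,\mathcal H\}$ and
\[|L_1(\mathbf w)L_2(\mathbf w)L_3(\mathbf w)|<|\det(L_1,L_2,L_3)|\,|\mathbf w|^{-1/2}\]
lie in at most $C$ proper subspaces of $\Q^3$.
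\end{lemma}

\begin{lemma}[Baker~\cite{Baker}]\label{lemma:baker}
Let $A,B$ be integers with $4A^3+27B^2\neq0$. Every integer solution of $y^2=x^3+Ax+B$ with $|x|\geq3$ satisfies $\log\log|x|\ll\log(2+|A|+|B|)$.
\end{lemma}

\begin{lemma}[Bombieri--Granville--Pintz~\cite{BGP}]\label{lemma:squares}
An arithmetic progression of $N$ integers with non-zero common difference contains $O(N^{3/4})$ squares.
\end{lemma}

The exponent in~\cite{BGP} is $\frac23+\varepsilon$, but we will not need this.

\begin{lemma}[{Large sieve~\cite[Theorem~4.1]{Kowalski}}]\label{lemma:sieve}
Suppose that a set of points of $\Z^2\cap[-X,X]^2$ avoids $\omega(p)<p^2$ residue classes modulo $p$ for each prime $p\leq Q$. Then its cardinality is
\[\ll(X+Q^2)^2\Big(\sum_{n\leq Q}\mu^2(n)\prod_{p\mid n}\frac{\omega(p)}{p^2-\omega(p)}\Big)^{-1}.\]
\end{lemma}

\begin{lemma}[Harron--Snowden~\cite{HarronSnowden}]\label{lemma:count}
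The number of $E/\Q$ with $H(E)\leq H$ and $E(\Q)_{\mathrm{tors}}\cong G$ is $\asymp H^{1/3}$ for large $H$ if $G=C_3$ or $C_2\times C_2$. It is $O(H^{1/6})$ if $G$ strictly contains $C_3$.
\end{lemma}

We will also use a standard consequence of Minkowski's second theorem. Let $n\leq 3$. If the lattice points in a symmetric convex body $\mathcal K\subset\R^n$ span $\R^n$, then
\begin{equation}\label{eq:gon}
\#(\mathcal K\cap\Z^n)\ll\vol(\mathcal K).
\end{equation}

\begin{lemma}\label{lemma:thue}
Let $\Phi\in\Z[z_1,z_2]$ be a cubic form with non-zero discriminant, and let $\Delta\geq1$. Then $0<|\Phi(z_1,z_2)|\leq\Delta$ has $O(\Delta^{2/3})$ integer solutions.
\end{lemma}
\begin{proof}
For irreducible $\Phi$ this is a case of a theorem of Thunder~\cite[Theorem~2]{Thunder}. Otherwise, after a unimodular substitution,
\[\Phi=cz_2(z_1-\phi z_2)(z_1-\phi'z_2),\qquad |c|\geq1,\quad|c(\phi-\phi')|\geq1,\]
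and every solution has $0<|z_2|\leq\Delta$. Each $z_2$ allows $O((\Delta/|z_2|)^{1/2})$ values of $z_1$, so the range $|z_2|\leq\Delta^{1/3}$ contributes $O(\Delta^{2/3})$.

Now let $N<|z_2|\leq2N$ with $N\geq\Delta^{1/3}$. One of $|z_1-\phi z_2|$ and $|z_1-\phi'z_2|$ is at least $\frac12|\phi-\phi'|N$, so the other is at most $2\Delta/N^2$. Taking real parts, we see that the solutions lie in two symmetric parallelograms of area $O(\Delta/N)$. By~\eqref{eq:gon}, such a parallelogram contains $O(\Delta/N)$ lattice points unless they all lie on a line through the origin. A line through the origin contains $O(\Delta^{1/3})$ solutions. Summing over dyadic $N$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:three}}

Throughout this section $T\coloneqq H^{1/12}$ is large.

\subsection{Parameterising the integral points}
Let $(x_0,b)$ be a rational point of order $3$ on $y^2=x^3+Ax+B$, where $A,B\in\Z$. It is integral by the Nagell--Lutz theorem. The square of the slope of the tangent at this point is $3x_0$, so the slope is $3a$ for some $a\in\Z$. Translating $x$ by $x_0$ gives
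\begin{equation}\label{eq:Eab}
y^2=x^3+(3ax+b)^2,
\end{equation}
and we have
\[A=6ab-27a^4,\quad B=b^2-18a^3b+54a^6,\quad 4A^3+27B^2=27b^3(b-4a^3).\]
Rescaling the model by a prime $p$ replaces $(a,b)$ by $(a/p,b/p^3)$. Hence the model is minimal exactly when no prime $p$ satisfies $p\mid a$ and $p^3\mid b$. Put $h(a,b)\coloneqq\max\{4|A|^3,27B^2\}$. Since $A$ and $B$ vanish together only at $a=b=0$, we have $h(a,b)\asymp\max\{a^{12},b^4\}$ on $\R^2$.

Let $(x,y)$ be an integer solution of~\eqref{eq:Eab} with $x\neq0$. The integers $y\pm(3ax+b)$ have product $x^3$, so there is a unique way to write
\[y+3ax+b=d_1d_2^2u^3,\qquad y-3ax-b=d_1^2d_2v^3,\qquad x=d_1d_2uv,\]
with $d_1,d_2\geq1$ and $d_1d_2$ squarefree. Subtracting gives
\begin{equation}\label{eq:F}
2b=d_1d_2F(u,v,a),\qquad F(u,v,a)\coloneqq d_2u^3-d_1v^3-6auv.
\end{equation}
These steps are reversible. Let $\mathcal T$ be the set of $(d_1,d_2,u,v,a)\in\Z^5$ that satisfy the following conditions, with $b$ defined by~\eqref{eq:F}:
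\begin{itemize}
\item $d_1,d_2\geq1$ and $d_1d_2$ is squarefree,
\item $b\in\Z$, and no prime $p$ satisfies $p\mid a$ and $p^3\mid b$,
\item $uvb(b-4a^3)\neq0$ and $h(a,b)\leq T^{12}$.
\end{itemize}
Each of our curves has exactly two rational points of order $3$, and they are the points of~\eqref{eq:Eab} with $x=0$. By Lemma~\ref{lemma:count} and Mazur's theorem, there are $O(T^2)$ further affine torsion points in total. Therefore
\begin{equation}\label{eq:reduction}
\sum_{\substack{E/\Q,\ H(E)\leq H\\ C_3\subseteq E(\Q)}}\#E^*(\Z)=\tfrac12\#\mathcal T+O(T^2).
\end{equation}

\subsection{Splitting into cases}
Define
\[\theta_1\coloneqq(d_1d_2^2)^{1/3},\quad\theta_2\coloneqq(d_1^2d_2)^{1/3},\quad\theta\coloneqq\max\{\theta_1,\theta_2\},\quad U\coloneqq\theta_1u,\quad V\coloneqq\theta_2v.\]
Then $\theta_1\theta_2=d_1d_2$ and $2b=U^3-V^3-6aUV$. The height condition says that $(U,V,a)\in T\mathcal R$, where
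\begin{equation}\label{eq:region}
\mathcal R\coloneqq\left\{(U,V,a)\in\R^3:h\big(a,\tfrac12(U^3-V^3)-3aUV\big)\leq1\right\}.
\end{equation}
It implies $a\ll T$ and $b\ll T^3$. Since $b\neq0$, every element of $\mathcal T$ has $d_1d_2\ll T^3$. For each prime $p$, let $\sigma_p$ be the Haar measure of
\begin{equation}\label{eq:sigma}
\left\{(d_1,d_2,u,v,a)\in\Z_p^5:p^2\nmid d_1d_2,\ b\in\Z_p,\ (a,b)\notin p\Z_p\times p^3\Z_p\right\}.
\end{equation}
One checks that $\sigma_p>0$ and $\sigma_p=1+O(p^{-2})$, so $\prod_p\sigma_p>0$.

Put $L\coloneqq U-V-2a$ and $Z\coloneqq\max\{|U|,|V|\}/T$. We have the identity
\begin{equation}\label{eq:norm}
L\cdot\big((U+V)^2+(U+2a)^2+(V-2a)^2\big)=4(b-4a^3).
\end{equation}
It shows that on $T\mathcal R$ we have
\begin{equation}\label{eq:Lsmall}
L\ll TZ^{-2}\qquad\text{whenever }Z\geq1.
\end{equation}
Taking $T=1$, we see that $\vol(\mathcal R)$ is finite. It is positive because $\mathcal R$ contains a neighbourhood of the origin.

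Fix an absolute constant $C_0\geq1$ such that $|L|<1$ whenever $Z>C_0T^{1/2}$, and let $Z_0\geq1$ be fixed. We divide $\mathcal T$ into the following cases:
\begin{enumerate}[label=(A\arabic*)]
\item $Z\leq Z_0$.\label{A1}
\item $Z_0<Z\leq C_0T^{1/2}$.\label{A2}
\item $Z>C_0T^{1/2}$.\label{A3}
\end{enumerate}

\subsection{Case~\ref{A1}}
Let $\mathcal R(Z_0)$ be the part of $\mathcal R$ on which $|U|,|V|\leq Z_0$.

\begin{lemma}\label{lemma:A1}
As $T\to\infty$, the number of elements of $\mathcal T$ in case~\ref{A1} is
\[\Big(\frac32\vol(\mathcal R(Z_0))\prod_p\sigma_p+o(1)\Big)T^3(\log T)^2.\]
\end{lemma}
\begin{proof}
In this proof the implied constants may depend on $Z_0$. Since $uv\neq0$, we have $\theta\leq Z_0T$, and each pair $(d_1,d_2)$ contributes $O(T^3/(d_1d_2))$. The pairs with $\theta>T/\log T$ therefore contribute $O(T^3\log T\log\log T)$.

Suppose that $\theta\leq T/\log T$. The points $(U,V,a)/T$ then form a rectangular lattice whose mesh is at most $1/\log T$. The set $\mathcal R(Z_0)$ is compact and semialgebraic. So for fixed $q$, the number of $(u,v,a)$ in a given class modulo $q$ with $(U,V,a)\in T\mathcal R(Z_0)$ is
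\begin{equation}\label{eq:lattice}
\big(\vol(\mathcal R(Z_0))+o(1)\big)\frac{T^3}{q^3d_1d_2},
\end{equation}
uniformly in $d_1$ and $d_2$. For the same reason we may ignore the points on the null set $aUV(U-V)b(b-4a^3)=0$.

The polygon $\{\xi,\eta\geq0:\xi+2\eta\leq3,\ 2\xi+\eta\leq3\}$ has area $\frac32$. Hence the sum of $1/(d_1d_2)$ over the pairs in a given class modulo $q$ with $\theta\leq T/\log T$ is $(\frac32q^{-2}+o(1))(\log T)^2$. Fix $P\geq2$ and take $q=2\prod_{p\leq P}p^3$. If we impose the conditions~\eqref{eq:sigma} only at the primes $p\leq P$, then by~\eqref{eq:lattice} the count is
\[\Big(\frac32\vol(\mathcal R(Z_0))\prod_{p\leq P}\sigma_p+o(1)\Big)T^3(\log T)^2.\]

It remains to bound the number of tuples that fail~\eqref{eq:sigma} at some $p>P$. Those with $p^2\mid d_1d_2$ contribute $O(T^3(\log T)^2/P)$. For the others, $p$ divides both $a$ and the integer $U^3-V^3=d_1d_2(d_2u^3-d_1v^3)$.

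If $p\leq\log T$, then each of $u,v,a$ ranges over an interval of length at least $p$. The proportion of triples affected is then $O(p^{-2})$ if $p\nmid d_1d_2$, and $O(p^{-1})$ if $p\mid d_1d_2$. Summing over $d_1$, $d_2$ and $p$ gives $O(T^3(\log T)^2/P)$ again. Finally, the non-zero integer $U^3-V^3$ has $O(\log T/\log\log T)$ prime factors $p>\log T$, and each of them divides $O(T/\log T)$ non-zero values of $a$. These primes contribute $O(T^3(\log T)^2/\log\log T)$. Let $T\to\infty$ and then $P\to\infty$.
\end{proof}

\subsection{Case~\ref{A2}}
\begin{lemma}\label{lemma:A2}
The number of elements of $\mathcal T$ in case~\ref{A2} is
\[\ll Z_0^{-1}T^3(\log T)^2+T^3\log T.\]
\end{lemma}
\begin{proof}
Suppose that $Z_1<Z\leq2Z_1$, where $Z_0\leq Z_1\leq C_0T^{1/2}$. Then $\theta\leq2TZ_1$, and $U-V\ll T$ by~\eqref{eq:Lsmall}. Given $(d_1,d_2)$, first choose whichever of $u$ and $v$ has the coefficient $\theta$, and then the other. This shows that the number of pairs $(u,v)$ is
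\[\ll\frac{TZ_1}{\theta}\Big(1+\frac{T\theta}{d_1d_2}\Big).\]
By~\eqref{eq:Lsmall}, each pair allows $O(T/Z_1^2)$ values of $a$. There are $O(X^2)$ pairs $(d_1,d_2)$ with $\theta\leq X$, so the sum of $1/\theta$ is $O(TZ_1)$. This range therefore contributes $O(T^3+Z_1^{-1}T^3(\log T)^2)$. Now sum over dyadic $Z_1$.
\end{proof}

\subsection{Case~\ref{A3}}
Fix $(d_1,d_2)$, and let $\mathcal S$ be the set of $(u,v,a)$ that complete it to an element of $\mathcal T$ in case~\ref{A3}. The elements of $\mathcal S$ may come from many different curves. They all satisfy
\[0<|F(u,v,a)|\leq\Delta\coloneqq\frac{C_1T^3}{d_1d_2}\]
for an absolute constant $C_1$. If $d_1=d_2=1$, then $L$ is an integer with $|L|<1$, and it is non-zero by~\eqref{eq:norm}. So $\mathcal S$ is empty in that case. We may therefore assume that $d_1d_2>1$ and $\Delta\geq1$. By a plane we mean a two-dimensional subspace of $\Q^3$.

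\begin{lemma}\label{lemma:planes}
All but $O(T^{-1/4}\Delta)$ elements of $\mathcal S$ lie in a union of $O(1)$ planes.
\end{lemma}
\begin{proof}
Cover $(C_0T^{1/2},T^{10}]$ by $O(1)$ intervals $(Z_1,Z_1T^{1/4}]$ with $Z_1\geq T^{1/2}$. The elements of $\mathcal S$ with $Z$ in such an interval satisfy
\[|U|\leq Z_1T^{5/4},\qquad a\ll T,\qquad L\ll TZ_1^{-2}.\]
These inequalities define a symmetric convex body in $(u,v,a)$-space, of volume $\ll T^{13/4}/(Z_1d_1d_2)\ll T^{-1/4}\Delta$. By~\eqref{eq:gon}, either it contains $O(T^{-1/4}\Delta)$ lattice points, or they all lie in one plane.

For $Z>T^{10}$ we apply Lemma~\ref{lemma:subspace} to the forms $u$, $a$ and $L$ in $\mathbf w=(u,v,a)$. Their coefficients lie in $\Q(\theta_1)$, their heights are $O(T^2)$, and their determinant has absolute value $\theta_2\geq1$. Since $1\leq\theta_i\ll T^2$, we have $Z/T\ll|\mathbf w|\ll TZ$. Thus $T^9\ll|\mathbf w|\ll Z^{11/10}$, while
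\[|uaL|\ll T^3Z^{-1}\leq Z^{-7/10}.\]
The hypotheses of Lemma~\ref{lemma:subspace} therefore hold for large $T$.
\end{proof}

Call $(d_1,d_2)$ \emph{exceptional} if $d_2j^3-d_1k^3=m$ for some non-zero integers $j,k,m$ of absolute value at most $6\log T$.

\begin{lemma}\label{lemma:oneplane}
A plane contains $O(\Delta)$ elements of $\mathcal S$. If $(d_1,d_2)$ is not exceptional, then it contains $O(\Delta^{2/3}+\Delta/\log T)$ elements of $\mathcal S$.
\end{lemma}
\begin{proof}
Suppose first that the plane contains $(0,0,1)$. Then $(u,v)=t(j,k)$ for a fixed primitive vector $(j,k)$ and some $t\in\Z$. We have $t^2\mid F$, and $t$ determines $a$ because $|L|<1$. This leaves $O(\Delta^{1/2})$ elements.

Any other plane has an equation $6a=\lambda u+\mu v$ with $\lambda,\mu\in\Q$. Its integer points correspond to the lattice $\Lambda\coloneqq\{(u,v)\in\Z^2:\lambda u+\mu v\in6\Z\}$, on which $F$ is equal to
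\[\Phi(u,v)\coloneqq d_2u^3-\lambda u^2v-\mu uv^2-d_1v^3.\]
In any basis of $\Lambda$ this form has integer coefficients. If its discriminant is non-zero, then Lemma~\ref{lemma:thue} gives the result. Otherwise there are coprime non-zero integers $j,k$ such that
\[\Phi=(ku-jv)^2\Big(\frac{d_2u}{k^2}-\frac{d_1v}{j^2}\Big),\quad
\lambda=\frac{d_1k^2}{j^2}+\frac{2d_2j}{k},\quad
\mu=-\frac{2d_1k}{j}-\frac{d_2j^2}{k^2}.\]
Put $m\coloneqq d_2j^3-d_1k^3$, which is non-zero because $d_1d_2>1$ is squarefree. Put $g\coloneqq\gcd(d_1,j)\gcd(d_2,k)$, which divides both $jk$ and $m$.

The index $I$ of $\Lambda$ in $\Z^2$ is a multiple of the denominators of $\lambda$ and $\mu$. These are multiples of $j^2/\gcd(d_1,j)$ and $k^2/\gcd(d_2,k)$ respectively, so $I\geq j^2k^2/g$. Let $t$ be the least positive integer with $t(j,k)\in\Lambda$. Since $\lambda j+\mu k=m/(jk)$, we have $t\leq6|jk|/g$.

Extend $t(j,k)$ to a basis of $\Lambda$. On the second basis vector, $ku-jv$ takes the value $\pm I/t$. In this basis $\Phi=z_2^2(cz_1+c'z_2)$, where $c,c'\in\Z$ and
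\[|c|=\frac{I^2|m|}{tj^2k^2}\geq\frac{|jkm|}{6g}\geq\frac16\max\{|jk|,|m|\}.\]
The number of solutions of $0<|\Phi|\leq\Delta$ is
\[\ll\sum_{1\leq z_2\leq\Delta^{1/2}}\Big(1+\frac{\Delta}{|c|z_2^2}\Big)\ll\Delta^{1/2}+\frac{\Delta}{|c|}.\]
Here $|c|\geq1$, and $|c|>\log T$ unless $(d_1,d_2)$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:three}]
Summing over $d_1d_2\ll T^3$, we have
\[\sum\Delta\ll T^3(\log T)^2,\qquad\sum\Delta^{2/3}\ll T^3\log T.\]
For each $d_1$ there are $O((\log T)^3)$ exceptional values of $d_2$, and their reciprocals have sum $O(\log\log T)$. So by Lemmas~\ref{lemma:planes} and~\ref{lemma:oneplane}, case~\ref{A3} contributes $O(T^3\log T\log\log T)$. Combine this with Lemmas~\ref{lemma:A1} and~\ref{lemma:A2}, and let $Z_0\to\infty$. We obtain
\[\#\mathcal T\sim\frac32\vol(\mathcal R)\Big(\prod_p\sigma_p\Big)T^3(\log T)^2.\]
The theorem follows from~\eqref{eq:reduction} and $\log T=\frac1{12}\log H$.
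\end{proof}

\section{Proof of Theorem~\ref{theorem:two}}

We may assume that $T$ is large. A \emph{solution} will mean a triple $(e_1,e_2,e_3)$ as in Theorem~\ref{theorem:two}, together with an integer $x$ such that the product of the numbers $n_i\coloneqq x-e_i$ is a non-zero square. A solution is determined by $(n_1,n_2,n_3)$.

\subsection{Splitting into cases}
For each solution there is a unique way to write
\[|n_1|=d_2d_3u_1^2,\qquad|n_2|=d_1d_3u_2^2,\qquad|n_3|=d_1d_2u_3^2,\]
where the $d_i$ and $u_i$ are positive integers and $d_1d_2d_3$ is squarefree. If $x\leq2T$, then $|n_i|\leq3T$, and the number of such solutions is
\[\ll\sum_{d_1,d_2,d_3\leq3T}\frac{T^{3/2}}{d_1d_2d_3}\ll T^{3/2}(\log T)^3.\]
From now on we assume that $x>2T$, so that $x/2<n_i<3x/2$. Define
\[c_1\coloneqq d_3u_2^2-d_2u_3^2,\qquad c_2\coloneqq d_1u_3^2-d_3u_1^2,\qquad c_3\coloneqq d_2u_1^2-d_1u_2^2,\]
and $a_i\coloneqq c_id_i$. Then $(a_1,a_2,a_3)=(e_3-e_2,\,e_1-e_3,\,e_2-e_1)$, so $0<|a_i|\leq2T$. We also have
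\begin{equation}\label{eq:identities}
c_1d_1+c_2d_2+c_3d_3=0,\qquad c_1u_1^2+c_2u_2^2+c_3u_3^2=0.
\end{equation}

We discard the triples for which $\gcd(a_1,a_2,a_3)>\log T$, and those for which some $a_i$ is divisible by the square of an integer greater than $\log T$. There are $O(T^2/\log T)$ of these. Set
\begin{equation}\label{eq:parameters}
\ell\coloneqq\big\lceil\sqrt{\log T}\,\big\rceil,\qquad K\coloneqq\exp(24\ell),\qquad Y_0\coloneqq8^{\ell}\log T.
\end{equation}
Every remaining solution falls into one of the following cases:
\begin{enumerate}[label=(B\arabic*)]
\item $x\leq10T\max d_i$.\label{B1}
\item $\max|c_i|\leq K$.\label{B2}
\item Neither~\ref{B1} nor~\ref{B2} holds, and $\log x\leq Y_0$.\label{B3}
\item Neither~\ref{B1} nor~\ref{B2} holds, and $\log x>Y_0$.\label{B4}
\end{enumerate}
In the last two cases we permute the $e_i$ so that $|c_1|\geq|c_2|\geq|c_3|$. We then work in one of the $O((\log T)^3)$ ranges
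\begin{equation}\label{eq:dyadic}
N_i/2<|c_i|\leq N_i,\qquad N_1\geq N_2\geq N_3\geq1,\qquad N_1>K,
\end{equation}
where the $N_i$ are powers of $2$. In such a range $d_i<4T/N_i$.

\subsection{Case~\ref{B1}}
\begin{lemma}\label{lemma:B1}
There are $O(T^{7/4}(\log T)^4)$ solutions in case~\ref{B1}.
\end{lemma}
\begin{proof}
By symmetry we may suppose that $x\leq10Td_3$. Restrict to dyadic ranges $x\asymp X$ and $d_i\asymp D_i$. Then $u_i\asymp U_i\coloneqq(XD_i/(D_1D_2D_3))^{1/2}$. Given $(d_1,d_2,u_1,u_2,u_3)$, the inequality $|n_1-n_3|\leq2T$ leaves
\[\ll1+\frac{T}{D_2U_1^2}\ll\frac{TD_3}{X}\]
values of $d_3$. The number of solutions is therefore
\[\ll D_1D_2U_1U_2U_3\cdot\frac{TD_3}{X}=TX^{1/2}.\]
Alternatively, choose $(d_2,u_1,u_3)$ first. There are $O(T/D_3)$ choices of $c_3$. Each determines $d_1u_2^2$, and hence $(d_1,u_2)$. This gives the bound
\[\ll D_2U_1U_3\cdot\frac{T}{D_3}\cdot\frac{TD_3}{X}=\frac{T^2}{(D_1D_3)^{1/2}}\ll T^{5/2}X^{-1/2}.\]
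The smaller of the two bounds is $O(T^{7/4})$.
\end{proof}

\subsection{Case~\ref{B2}}
Here we use only local conditions, in the manner of Serre's bound for the number of soluble conics~\cite{Serre}.

\begin{lemma}\label{lemma:B2}
The number of triples $(e_1,e_2,e_3)$ that have a solution in case~\ref{B2} is $O(T^2(\log\log T)^{3/2}(\log T)^{-1/4})$.
\end{lemma}
\begin{proof}
The triple is determined by $(a_1,a_2)$. Fix $(c_1,c_2,c_3)$, and put $q\coloneqq|c_1c_2c_3|\leq K^3$ and $g\coloneqq\gcd(c_1,c_2,c_3)$. The conditions $c_i\mid a_i$ define a sublattice of index $q/g$ in the lattice of pairs $(a_1,a_2)$. It is a union of $qg$ cosets of $q\Z^2$.

Let $p\nmid2q$ be prime. If $p\mid a_3$, then $p\mid d_3$, and so
\[c_1c_2a_1\equiv(c_1d_1u_3)^2\bmod p.\]
The same holds after a cyclic permutation of the indices. Hence $(a_1,a_2)$ avoids $\frac32(p-1)$ classes modulo $p$. With $Q\coloneqq T^{1/3}$ we have
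\[\sum_{\substack{n\leq Q\\ \gcd(n,2q)=1}}\mu^2(n)\prod_{p\mid n}\frac{3(p-1)}{2p^2}
\gg(\log T)^{3/2}\prod_{p\mid q}\Big(1+\frac{3}{2p}\Big)^{-1}\gg\Big(\frac{\log T}{\log\log T}\Big)^{3/2}.\]
Applying Lemma~\ref{lemma:sieve} in each coset, we find that the number of pairs $(a_1,a_2)$ is
\begin{equation}\label{eq:sieved}
\ll\frac gq\,T^2\Big(\frac{\log\log T}{\log T}\Big)^{3/2}.
\end{equation}

By~\eqref{eq:identities}, the conic $\sum c_iz_i^2=0$ has a rational point. After dividing the $c_i$ by $g$ and summing $g^{-2}$, we see that the sum of $g/q$ is $O(\Sigma)$, where $\Sigma$ is the sum of $1/|c_1c_2c_3|$ over the soluble conics with $0<|c_2|,|c_3|\leq|c_1|\leq K$.

Fix $c_2$ and $c_3$, and let $m$ be the product of the odd primes $p$ with $p\,\|\,c_2$ and $p\nmid c_3$. Solubility forces $-c_1c_3$ to be a square, possibly zero, modulo each $p\mid m$. Since $m\leq|c_1|$, the sum of $1/|c_1|$ is $\ll\log K\prod_{p\mid m}\frac{p+1}{2p}$. Bounding the sum over $c_2$ by its Euler product gives
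\[\Sigma\ll(\log K)^{3/2}\sum_{1\leq c_3\leq K}\frac1{c_3}\prod_{p\mid c_3}\Big(1+\frac1p\Big)\ll(\log K)^{5/2}\ll(\log T)^{5/4}.\]
The lemma now follows from~\eqref{eq:sieved}.
\end{proof}

\subsection{Case~\ref{B3}}
\begin{lemma}\label{lemma:B3}
There are $O(T^2\exp(-\ell/2))$ solutions in case~\ref{B3}.
\end{lemma}
\begin{proof}
Work in a range~\eqref{eq:dyadic}, and put $M\coloneqq N_1N_2/N_3\geq N_1$.

We first count the quadruples $(d_1,d_2,u_1,u_2)$. Fix $(d_1,d_2,c_3)$ with $d_1d_2>1$. The algebraic integer $\xi\coloneqq d_2u_1+u_2\sqrt{d_1d_2}$ has norm $d_2c_3$ and satisfies $0<\log\xi\ll Y_0$. It generates one of at most $\tau(d_2|c_3|)$ ideals, and each ideal has $O(Y_0)$ generators of this size. If $d_1d_2=1$, then $c_3=u_1^2-u_2^2$ has at most $\tau(|c_3|)$ solutions. Summing over $(d_1,d_2,c_3)$, we find that the number of quadruples is
\begin{equation}\label{eq:quadruples}
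\ll T^2M^{-1}Y_0(\log T)^2.
\end{equation}

Fix a quadruple. A solution is then determined by $u_3$. Indeed, $u_3$ determines $n_3$, and $|n_1-n_3|\leq2T$, whereas a change in $d_3$ moves $n_1$ by at least $n_1/d_3>5T$.

The pair $(c_1,c_2)$ lies in the lattice defined by $c_1d_1+c_2d_2\equiv0\bmod c_3$, which has determinant $|c_3|$. Let $\lambda$ be its first minimum with respect to the box $[-N_1,N_1]\times[-N_2,N_2]$, so that $M^{-1}\leq\lambda\ll M^{-1/2}$. The lattice points in the box lie in $O(1+M\lambda)$ arithmetic progressions of length $O(\lambda^{-1})$. Along each of them, $-c_3(c_1u_1^2+c_2u_2^2)$ is constant or runs through an arithmetic progression. For a solution this quantity equals $(c_3u_3)^2$. By Lemma~\ref{lemma:squares}, the number of possible values of $u_3$ is
\[\ll(1+M\lambda)\lambda^{-3/4}\ll M^{7/8}.\]

Multiplying by~\eqref{eq:quadruples} and summing over the ranges gives $O(T^2K^{-1/8}Y_0(\log T)^5)$. This is enough by~\eqref{eq:parameters}, since $3-\log8>\frac12$.
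\end{proof}

\subsection{Case~\ref{B4}}
If two of the $d_i$ equal $1$, then one of the $c_i$ is a difference of two squares $u_j^2-u_k^2$, and it follows that $x\ll T^3$. So in case~\ref{B4}, the fields $\Q(\sqrt{d_1d_3})$ and $\Q(\sqrt{d_1d_2})$ are real quadratic and distinct. Define
\[\eta_2\coloneqq\frac{(\sqrt{n_1}+\sqrt{n_3})^2}{|a_2|}\in\Q(\sqrt{d_1d_3}),\qquad
\eta_3\coloneqq\frac{(\sqrt{n_1}+\sqrt{n_2})^2}{|a_3|}\in\Q(\sqrt{d_1d_2}).\]
For $i=2,3$, the number $\eta_i$ is positive and has norm $1$, the number $|a_i|\eta_i$ is an algebraic integer, and
\begin{equation}\label{eq:close}
|a_i|\eta_i=4x\big(1+O(T/x)\big).
\end{equation}

\begin{lemma}\label{lemma:multiplicity}
In a range~\eqref{eq:dyadic}, each value of $\eta_2$ comes from $O(N_1^{3/4}N_3(\log T)^2)$ solutions.
\end{lemma}
\begin{proof}
The value of $\eta_2$ determines $n_1/n_3=d_3u_1^2/(d_1u_3^2)$ up to inversion. Write $\gcd(d_3u_1^2,d_1u_3^2)=g_1g_2^2$ with $g_1$ squarefree. Any prime dividing $g_1$ divides $n_1$, $n_3$ and $d_1d_3$, so it also divides $n_2$. Hence $g_1\mid\gcd(a_1,a_2,a_3)$. Also $g_2^2\mid a_2$. In view of the triples that we discarded, we have $g_1,g_2\leq\log T$. This leaves $O((\log T)^2)$ possibilities for $(d_1,d_3,u_1,u_3)$, and each of them determines $c_2$.

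Next choose $c_3$ in $O(N_3)$ ways. The number $-c_2(c_1u_1^2+c_3u_3^2)$ is a square, so Lemma~\ref{lemma:squares} leaves $O(N_1^{3/4})$ values of $c_1$. Finally, $d_2$ and $u_2$ are determined by~\eqref{eq:identities}.
\end{proof}

\begin{lemma}\label{lemma:graph}
Let $Y\geq Y_0$. The solutions in case~\ref{B4} that lie in a range~\eqref{eq:dyadic} and satisfy
\begin{equation}\label{eq:window}
Y<\log x\leq(1+8^{-\ell})Y
\end{equation}
give $O(\exp(2\ell)T^2/(N_1N_3))$ distinct values of $\eta_2$.
\end{lemma}
\begin{proof}
Keep one solution for each value of $\eta_2$. For each solution, $d_1d_3$ and $d_1d_2$ are distinct squarefree integers in $(1,n]$, where $n\coloneqq16T^2/(N_1N_3)$. A random colouring shows that we can colour these integers red and blue in such a way that at least a quarter of the solutions have $d_1d_3$ red and $d_1d_2$ blue. Regard each solution with this property as an edge joining $d_1d_3$ to $d_1d_2$. This gives a bipartite multigraph on at most $n$ vertices.

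We claim that it has no cycle of length $2k$ with $1\leq k\leq\ell$. Suppose that $P_1,\dots,P_{2k}$ are the edges of such a cycle, with indices taken modulo $2k$. We may number them so that $P_{2j-1}$ and $P_{2j}$ meet at a red vertex. Consider
\[\Gamma\coloneqq\prod_{j=1}^{2k}\left(\frac{|a_2(P_j)|\,\eta_2(P_j)}{|a_3(P_j)|\,\eta_3(P_j)}\right)^{(-1)^j}.\]
By~\eqref{eq:close}, we have
\begin{equation}\label{eq:Gamma}
|\Gamma-1|\ll\ell T\exp(-Y).
\end{equation}

Grouping the factors by vertex gives $\Gamma=r\prod_v\rho_v$. Here $v$ runs over the vertices of the cycle, and $r$ is a rational number whose numerator and denominator are at most $(2T)^{2k}$. The factor $\rho_v$ is $\eta_2(P_{2j})/\eta_2(P_{2j-1})$ at a red vertex, and $\eta_3(P_{2j+1})/\eta_3(P_{2j})$ at a blue vertex. Thus $\rho_v$ is a positive element of norm $1$ in $\Q(\sqrt v)$, and $\rho_v\neq1$ if $v$ is red.

Let $\mathcal G$ be the Galois group of the compositum of the fields $\Q(\sqrt v)$, and let $\chi_v$ be the character of $\mathcal G$ attached to $\Q(\sqrt v)$. These characters are distinct and non-trivial, and $\sigma(\rho_v)=\rho_v^{\chi_v(\sigma)}$. For a red vertex $v$, orthogonality gives
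\[\prod_{\sigma\in\mathcal G}\sigma(\Gamma)^{\chi_v(\sigma)}=\rho_v^{\#\mathcal G}\neq1.\]
Hence $\Gamma\neq1$.

Write $\mathrm{ht}$ for the absolute logarithmic Weil height. Each $\rho_v$ becomes integral on multiplication by a positive integer at most $4T^2$, and its conjugate is $\rho_v^{-1}$. By~\eqref{eq:close} and~\eqref{eq:window},
\[\mathrm{ht}(\rho_v)\leq\log(4T^2)+\tfrac12|\log\rho_v|\ll\log T+8^{-\ell}Y\ll8^{-\ell}Y.\]
So $\mathrm{ht}(\Gamma)\ll\ell8^{-\ell}Y$, and $\Gamma$ has degree at most $4^{\ell}$. Liouville's inequality gives
\[-\log|\Gamma-1|\leq4^{\ell}\big(\mathrm{ht}(\Gamma)+\log2\big)\ll\ell2^{-\ell}Y.\]
This contradicts~\eqref{eq:Gamma} for large $T$, and the claim follows.

A graph on at most $n$ vertices with no cycle of length at most $2\ell$ has at most $n(n^{1/\ell}+1)$ edges. Otherwise it would have a subgraph of minimum degree greater than $n^{1/\ell}+1$, and the paths of length $\ell$ from one vertex of this subgraph would have more than $n$ distinct endpoints. Since $n^{1/\ell}\ll\exp(2\ell)$, the lemma follows.
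\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:two}]
By Lemma~\ref{lemma:baker}, every solution has $\log\log x\ll\log T$. So case~\ref{B4} is covered by $O(8^{\ell}\log T)$ intervals~\eqref{eq:window}. Apply Lemmas~\ref{lemma:multiplicity} and~\ref{lemma:graph}, and sum over these intervals and over the ranges~\eqref{eq:dyadic}. The number of solutions in case~\ref{B4} is then
\[\ll T^2\,8^{\ell}\exp(2\ell)K^{-1/4}(\log T)^6\ll T^2\exp(-\ell).\]
The other cases are bounded in Lemmas~\ref{lemma:B1},~\ref{lemma:B2} and~\ref{lemma:B3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
In both cases the denominator is $\gg H^{1/3}$ by Lemma~\ref{lemma:count}. For $G=C_3$, the numerator is at most the sum in Theorem~\ref{theorem:three}. For $G=C_2\times C_2$, the roots $e_i$ of $x^3+Ax+B$ are distinct integers with $\sum e_i=0$ and $\sum e_i^2=2|A|$. The numerator is therefore bounded by Theorem~\ref{theorem:two} with $T=2H^{1/6}$.
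\end{proof}

\end{document}
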